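# Downside risk minimization via supermultiplicativity and portfolio mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nagai's duality theorem for incomplete factor models. The theorem expresses the optimal decay rate of the probability that wealth misses a target growth rate as the Legendre transform of the value of a risk-sensitive control problem. Our proof uses no H-J-B equation, Poisson equation or ergodic theorem. The Markov property makes the optimal rate concave, and a single mixture of portfolios attains it for all targets at once. The duality then follows by Laplace's method. The quadratic growth assumption on the market price of risk turns out to be unnecessary, and the infinite horizon problem has the same value without any further condition.

## 1. Introduction

Let $V_T(h)$ be the wealth produced by a strategy $h$, let $S^0_T$ be the price of the riskless asset, and set $L_T(h)=\log(V_T(h)/S^0_T)$. For a target growth rate $\kappa$ and a parameter $\gamma<0$, we are concerned with the large time behavior of
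$$
\frac1T\inf_h\log P\bigl(L_T(h)\le\kappa T\bigr)
\qquad\text{and}\qquad
\frac1T\inf_h\log E\bigl[e^{\gamma L_T(h)}\bigr].
\tag{1.1}
$$
Large deviation theory suggests that the two limits are Legendre transforms of each other. The difficulty is that the minimizing strategies depend on $\kappa$, $\gamma$ and $T$, so there is no fixed family of random variables to which that theory applies.

A duality of this kind was found by Pham [12] for upside chance. For downside risk it was proved by Hata, Nagai and Sheu [8] in linear Gaussian models, and by Nagai [11, Theorem 2.4] in nonlinear factor models. The proof in [11] solves an H-J-B equation of ergodic type, estimates the solution and its gradient, and identifies the ergodic constant with the second limit in (1.1). It then differentiates the equation in $\gamma$, using a theory of Poisson equations on $\mathbb R^n$, to obtain a law of large numbers under a tilted measure.

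Puhalskii and Stutzer [15] and Puhalskii [14] developed a more direct approach, which allows general benchmarks and needs no quadratic growth of the market price of risk. It rests on saddle point arguments and on the theory of ergodic Bellman equations in [9]. It also requires a nondegeneracy condition and, for attainment of the rate, a stability condition that are not assumed in [11].

In the present paper we start from the probabilities and use two observations.

First, an investor who misses a target in each of two consecutive periods misses the sum of the targets. The minimal probability is therefore supermultiplicative, and its rate is concave in $\kappa$. This is the subadditivity method of Lanford and of Bahadur and Zabell [2]. Our use of it together with convex duality is modeled on the proof of Cramér's theorem by Cerf and Petit [3].

Second, an investor who divides the capital among polynomially many funds has log-wealth within $O(\log T)$ of the best of them. This is the principle behind Cover's universal portfolio [4]. Pham [13] used convex combinations of wealth processes to prove convexity of the risk-sensitive value. Here mixing yields one strategy that is optimal for every $\kappa$, which removes the difficulty described above.

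The remaining work is to control the dependence on the initial value of the factor, which we do by a counting argument. Apart from textbook stochastic calculus, the only result we quote in the proofs is Aronson's bound for the heat kernel [1], at time one.

## 2. The model and main results

Let $W$ be a standard $(n+m)$-dimensional Brownian motion. The prices $S^0,S^1,\dots,S^m$ and the $\mathbb R^n$-valued factor $X$ satisfy
$$
\begin{gathered}
dS^0_t=r(X_t)S^0_t\,dt,\qquad
dS^i_t=S^i_t\Bigl\{\alpha^i(X_t)\,dt+\sum_k\sigma^i_k(X_t)\,dW^k_t\Bigr\},\\
dX_t=\beta(X_t)\,dt+\lambda(X_t)\,dW_t,\qquad X_0=x.
\end{gathered}
\tag{2.1}
$$
With $^*$ denoting transposition, set
$$
\hat\alpha=\alpha-r\mathbf 1,\qquad
\theta=\sigma^*(\sigma\sigma^*)^{-1}\hat\alpha,\qquad
G=\beta-\lambda\theta .
$$
We assume throughout that, for positive constants $c_1,c_2,c_G,c_G'$,
$$
\alpha,\beta,\sigma,r\ \text{are globally Lipschitz},\qquad \lambda\in C^2_b,
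\tag{2.2}
$$
$$
c_1I\le\lambda\lambda^*\le c_2I,\qquad c_1I\le\sigma\sigma^*\le c_2I,
\tag{2.3}
$$
$$
G(y)^*y\le-c_G|y|^2+c_G',\qquad y\in\mathbb R^n .
\tag{2.4}
$$
In particular, $\theta$ and $G$ are locally Lipschitz and have at most linear growth.

**Definition 2.1.** Let $\mathcal G_t$ be the filtration generated by $(S,X)$. We write $\mathcal H(T)$ for the set of $\mathbb R^m$-valued, $\mathcal G_t$-progressively measurable $h$ with $\int_0^T|h_t|^2dt<\infty$ a.s., and $\mathcal H$ for the set of $h$ that belong to $\mathcal H(T)$ for every $T$. Given $\gamma<0$, $\mathcal A(T)$ consists of those $h\in\mathcal H(T)$ for which the stochastic exponential of $\gamma\int h^*\sigma(X)\,dW$ has mean one at time $T$.

The components of $h$ are the proportions of wealth held in the risky assets. We normalize $V_0=S^0_0$ (see Remark 6.1), so that
$$
L_T(h)=\int_0^Th_t^*\,dY_t-\frac12\int_0^T|\sigma^*(X_t)h_t|^2dt,
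\qquad
Y_t=\int_0^t\hat\alpha(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s .
\tag{2.5}
$$
Define
$$
\begin{aligned}
J(\kappa)&=\liminf_{T\to\infty}\frac1T\inf_{h\in\mathcal H(T)}\log P(L_T(h)\le\kappa T),\\
J_\infty(\kappa)&=\inf_{h\in\mathcal H}\liminf_{T\to\infty}\frac1T\log P(L_T(h)\le\kappa T),\\
\hat\chi(\gamma)&=\liminf_{T\to\infty}\frac1T\inf_{h\in\mathcal A(T)}\log E\bigl[e^{\gamma L_T(h)}\bigr],\qquad\gamma<0 .
\end{aligned}
$$

**Theorem 2.1.** *Assume (2.2)–(2.4).*

(i) *The function $\hat\chi$ is bounded and convex on $(-\infty,0)$. For $\gamma<0$ and $\kappa\ne0$, the lower limits defining $\hat\chi(\gamma)$ and $J(\kappa)$ are limits, and*
$$
J(\kappa)=-\inf_{k\le\kappa}\,\sup_{\gamma<0}\{\gamma k-\hat\chi(\gamma)\}
=-\sup_{\gamma<0}\{\gamma\kappa-\hat\chi(\gamma)\}.
\tag{2.6}
$$
*This value is finite for $\kappa>0$ and is $-\infty$ for $\kappa<0$.*

(ii) *Let $0<\kappa<\hat\chi'(0-)$. The last supremum in (2.6) is attained, and every $\gamma$ with $\hat\chi'(\gamma)=\kappa$ attains it. Let $\gamma$ be a maximizer, and let $h^{(T)}\in\mathcal H(T)$ satisfy*
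$$
\lim_{T\to\infty}\frac1T\log E\bigl[e^{\gamma L_T(h^{(T)})}\bigr]=\hat\chi(\gamma).
\tag{2.7}
$$
*Then*
$$
\lim_{T\to\infty}\frac1T\log P\bigl(L_T(h^{(T)})\le\kappa T\bigr)=J(\kappa).
$$

Here $\hat\chi'(0-)$ is the limit of the one-sided derivatives of $\hat\chi$ as $\gamma\uparrow0$.

**Theorem 2.2.** *Assume (2.2)–(2.4). There is a strategy $h^\circ\in\mathcal H$ such that, for every $\kappa\neq0$,*
$$
J_\infty(\kappa)=J(\kappa)=\lim_{T\to\infty}\frac1T\log P\bigl(L_T(h^\circ)\le\kappa T\bigr).
$$

**Remark 2.1.** Theorem 2.1 contains Theorem 2.4 of [11]. The strategy $\hat h^{(\gamma,T)}$ appearing there is the optimal strategy of the finite horizon problem [10], that is, it minimizes $E[e^{\gamma L_T(h)}]$ over $\mathcal A(T)$. It therefore satisfies (2.7) by part (i). The additional assumption $|\theta(y)|^2\ge c_0|y|^2-c_0'$ of [11] is not needed, and (2.6) holds for $\kappa\ge\hat\chi'(0-)$ as well. Differentiability of $\hat\chi$, an intermediate result in [11], is neither used nor reproved here.

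The next proposition connects these results with the H-J-B equation of ergodic type. It plays no part in the proofs of the theorems and is proved in the Appendix. With $\Pi=\sigma^*(\sigma\sigma^*)^{-1}\sigma$, the equation and its feedback strategy are
$$
\chi=\tfrac12\operatorname{tr}[\lambda\lambda^*D^2w]+\beta^*Dw+\tfrac12|\lambda^*Dw|^2
+\frac{\gamma}{2(1-\gamma)}|\theta+\Pi\lambda^*Dw|^2,
\tag{2.8}
$$
$$
\bar h_t=\frac1{1-\gamma}(\sigma\sigma^*)^{-1}(\hat\alpha+\sigma\lambda^*Dw)(X_t).
$$

**Proposition 2.1.** *Let $\gamma<0$, and let $(\chi,w)$ solve (2.8) with $w\in C^2$ and $w(y)\to-\infty$ as $|y|\to\infty$. Then $\chi=\hat\chi(\gamma)$. If moreover*
$$
|\theta|^2-|\Pi\lambda^*Dw|^2\to\infty\qquad\text{as }|y|\to\infty,
\tag{2.9}
$$
*then $h^{(T)}=\bar h$ satisfies (2.7).*

**Remark 2.2.** Theorem 2.5 of [11] makes two assertions under the extra condition $|\Pi\lambda^*Dw|^2<|\theta|^2$. The first is $J_\infty=J$, which Theorem 2.2 gives without that condition. The second is that $\bar h$ attains $J(\kappa)$. Puhalskii and Stutzer [15] pointed out a gap in its proof and suggested that (2.9), a condition from [10], might repair it. Proposition 2.1 confirms this. The following example shows that the second assertion is false as originally stated. For related failures of stationary strategies under power utility, see [7].

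**Example.** Take $n=1$, $m=2$, $r=0$ and
$$
\beta(y)=y,\qquad\lambda=(1,0,0),\qquad\alpha(y)=(2y,1)^*,\qquad
\sigma=\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix}.
$$
Then $G(y)=-y$ and $|\theta(y)|^2=4y^2+1$. Equation (2.8) is solved by
$$
w(y)=-y^2,\qquad\chi=-1+\frac{\gamma}{2(1-\gamma)},
$$
and $|\Pi\lambda^*Dw|^2=4y^2<|\theta|^2$. Thus all the hypotheses of [11, Theorem 2.5] hold for $0<\kappa<1/2$.

For $\kappa=1/8$ the maximizer in (2.6) is $\gamma=-1$, and $J(1/8)=-9/8$. However, $\bar h=(0,1/2)^*$, so $L_T(\bar h)$ is normal with mean $3T/8$ and variance $T/4$. Hence
$$
\lim_{T\to\infty}\frac1T\log P\bigl(L_T(\bar h)\le T/8\bigr)=-\frac18>J(1/8).
$$
The suboptimality of $\bar h$ can also be checked directly. The strategy $h_t=(2X_t,0)^*$ gives $L_T(h)=X_T^2-x^2-T$, where $X_T$ is normal with mean $xe^T$ and variance $(e^{2T}-1)/2$. This strategy already has rate $-1$.

## 3. Estimates for the factor process

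By (2.1) and (2.5), the pair $(X,Y)$ generates $\mathcal G_t$. We regard strategies as nonanticipating functionals of its path, and write $P_y$ when $X_0=y$, so that $P=P_x$. Given $\mathcal G_s$, the shifted path $(X_{s+\cdot},Y_{s+\cdot}-Y_s)$ has the law of $(X,Y)$ under $P_{X_s}$. We denote by $B_R$ the closed ball with center $x$ and radius $R$, and by $\mu$ the standard Gaussian measure on $\mathbb R^n$. All sets are Borel, and $\mathbb N=\{1,2,\dots\}$.

The growth optimal strategy $(\sigma\sigma^*)^{-1}\hat\alpha(X_t)$ has log-wealth
$$
\ell_T=\int_0^T\theta(X_t)^*dW_t+\frac12\int_0^T|\theta(X_t)|^2dt .
$$
On each interval $[0,T]$ define $dQ_y=e^{-\ell_T}dP_y$. This is a probability measure because the equation
$$
dX_t=G(X_t)\,dt+\lambda(X_t)\,d\tilde W_t
\tag{3.1}
$$
does not explode. Under $Q_y$, the process $\tilde W=W+\int\theta(X)\,dt$ is a Brownian motion, (3.1) holds, and $dY=\sigma(X)\,d\tilde W$. Thus $e^{L(h)}$ is a positive $Q_y$-local martingale for every $h$. For any event $\Gamma$ determined by time $T$, we therefore have
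$$
P_y(\Gamma\cap\{\ell_T\le a\})\le e^aQ_y(\Gamma),\qquad
Q_y(L_T(h)>a)\le e^{-a}.
\tag{3.2}
$$

**Lemma 3.1.** (i) *For fixed $R$ and $t$, $P_y(L_s(h)>b)\to0$ as $b\to\infty$, uniformly in $h$, $y\in B_R$ and $s\le t$.*

(ii) *There is a constant $C_0$ such that $J(\kappa)\ge-C_0$ for all $\kappa>0$.*

*Proof.* By (3.2), $P_y(L_s(h)>b)\le e^{-b/2}+2E_y|\ell_s|/b$. The last expectation is bounded for $y\in B_R$ and $s\le t$, which gives (i).

Itô's formula for $|X|^2$ and (2.4) give
$$
2c_GE^Q_x\int_0^T|X_t|^2dt\le|x|^2+(2c_G'+nc_2)T.
$$
Hence $E^Q_x|\ell_T|\le C_0T/4$ for some $C_0$ and all $T\ge1$. For every $h$, the event $\{L_T(h)\le\log4,\ \ell_T\ge-C_0T\}$ then has $Q_x$-probability at least $1/2$. Its $P_x$-probability is at least $e^{-C_0T}/2$, which gives (ii). $\square$

**Lemma 3.2.** *Let $(y_k)$ be a bounded sequence and let $A_k\subset\mathbb R^n$. If one of $\mu(A_k)$, $P_{y_k}(X_1\in A_k)$ and $Q_{y_k}(X_1\in A_k)$ tends to zero, so do the other two.*

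*Proof.* Let $P'_y$ be obtained from $P_y$ by changing the drift of $X$ so that its generator becomes $\frac12\operatorname{div}(\lambda\lambda^*D\,\cdot)$. The new drift is bounded and Lipschitz. For a divergence form operator with bounded, symmetric, uniformly elliptic coefficients, Aronson's theorem [1] states that the transition density at time one satisfies
$$
C^{-1}e^{-C|y-z|^2}\le p(y,z)\le Ce^{-|y-z|^2/C}
$$
for some $C>0$. Consequently $P'_{y_k}(X_1\in A_k)\to0$ if and only if the Lebesgue measure of $A_k\cap B_R$ tends to zero for every $R$. This in turn is equivalent to $\mu(A_k)\to0$.

Any two of $P_y,Q_y,P'_y$, say $P^1$ and $P^2$, are related on $[0,1]$ by a Girsanov transformation whose integrand grows at most linearly in $X$. Hence $E^1|\log(dP^1/dP^2)|\le C'(1+|y|^2)$, and for every $M>0$,
$$
P^1(X_1\in A)\le e^MP^2(X_1\in A)+C'(1+|y|^2)/M .
$$
Take $y=y_k$ and $A=A_k$, and let $k\to\infty$ and then $M\to\infty$. $\square$

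The next lemma says that frequent visits to a small set are very unlikely. It is a version of the Lyapunov function estimate of Donsker and Varadhan [6]. Let $\nu_T(D)$ be the number of integers $i\in[1,T]$ with $X_i\in D$.

**Lemma 3.3.** *For all $\eta,K>0$ there are $\delta,C>0$ such that*
$$
Q_x\bigl(\nu_T(D)\ge\eta T\bigr)\le Ce^{-KT}\qquad\text{whenever }\mu(D)\le2\delta\text{ and }T>0 .
$$

*Proof.* Set $\rho=e^{c_G}$, $\varepsilon_t=c_Ge^{c_Gt}/(2c_2\rho)$ and $\psi(y)=e^{\varepsilon_0|y|^2}$. Under $Q_y$, the drift of $e^{\varepsilon_t|X_t|^2}$ divided by its value is
$$
\varepsilon_t\bigl\{c_G|X_t|^2+2G^*X_t+\operatorname{tr}\lambda\lambda^*+2\varepsilon_t|\lambda^*X_t|^2\bigr\}.
$$
For $t\le1$ this is at most $\varepsilon_1(2c_G'+nc_2)$, by (2.3) and (2.4). Therefore $E^Q_y[\psi(X_1)^\rho]\le C_1^\rho\psi(y)$ for some $C_1\ge1$. By Hölder's inequality,
$$
E^Q_y[\psi(X_1)1_D(X_1)]\le C_1\psi(y)\left\{\frac{Q_y(X_1\in D)}{\psi(y)}\right\}^{1-1/\rho}.
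$$
The ratio in braces is at most one. It tends to zero uniformly in $y\in\mathbb R^n$ as $\mu(D)\to0$, by Lemma 3.2 and because $\psi(y)\to\infty$ as $|y|\to\infty$. Given $M>0$, we can thus choose $\delta$ so that $\mu(D)\le2\delta$ implies
$$
E^Q_y\bigl[e^{M1_D(X_1)}\psi(X_1)\bigr]\le2C_1\psi(y),\qquad y\in\mathbb R^n .
$$
Iterating with the Markov property and using $\psi\ge1$, we get $E^Q_x[e^{M\nu_T(D)}]\le(2C_1)^T\psi(x)$. Take $M=(K+\log(2C_1))/\eta$ and apply Chebyshev's inequality. $\square$

## 4. Supermultiplicativity and the lower bound

For $t\ge0$, $a\in\mathbb R$ and $A,A'\subset\mathbb R^n$, set
$$
F(t,a;A,A')=\inf_{y\in A}\ \inf_{h\in\mathcal H(t)}P_y\bigl(L_t(h)\le a,\ X_t\in A'\bigr).
\tag{4.1}
$$
We write $F(t,a;y,A')$ when $A=\{y\}$.

We first settle measurability. Call a strategy *simple* if it is a finite sum of terms $\xi1_{(u,u']}$, where $\xi$ is a bounded Borel function of the path up to time $u$. For each rational $u$, fix a countable algebra generating the $\sigma$-field of paths up to time $u$. List as $h^1,h^2,\dots$ the simple strategies with rational times in which each $\xi$ takes finitely many rational values, on sets of the corresponding algebra.

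By the usual approximation of stochastic integrands, this list is dense in $\mathcal H(t)$ for convergence in $L^2[0,t]$ in $P_y$-probability, for every $y$ and $t$. Along a sequence approximating $h$, the log-wealth converges in probability. Since $(-\infty,a]$ is closed, the upper limit of the probabilities in (4.1) along this sequence is at most the probability for $h$. Thus *the infimum over $h$ in (4.1) may be restricted to $h^1,h^2,\dots$* In particular, $F(t,a;y,A')$ is a Borel function of $y$.

**Lemma 4.1.** (i) *We have*
$$
F(s+t,a+b;A,A'')\ge F(s,a;A,A')\,F(t,b;A',A'').
\tag{4.2}
$$

(ii) *For all $R,\delta>0$ there are $b,c>0$ such that $F(1,b;B_R,A)\ge c$ whenever $\mu(A)\ge\delta$.*

*Proof.* Let $h$ be simple. Once the path up to time $s$ is fixed, the continuation of $h$ is a simple strategy for the shifted path. Hence, on $\{X_s\in A'\}$,
$$
P_y\bigl(L_{s+t}(h)-L_s(h)\le b,\ X_{s+t}\in A''\mid\mathcal G_s\bigr)\ge F(t,b;A',A'').
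$$
Integrating over $\{L_s(h)\le a,\ X_s\in A'\}$ gives (i).

By Lemma 3.2, there is $c>0$ such that $P_y(X_1\in A)\ge2c$ whenever $y\in B_R$ and $\mu(A)\ge\delta$. By Lemma 3.1(i), there is $b>0$ such that $P_y(L_1(h)>b)\le c$ for all $h$ and $y\in B_R$. This gives (ii). $\square$

Our candidate for the optimal rate is
$$
j(\kappa)=\sup\Bigl\{\frac1t\log g(t,a):\ t\in\mathbb N,\ a<\kappa t\Bigr\},
\qquad g(t,a)=F(t,a;B_1,B_1),
\tag{4.3}
$$
for $\kappa>0$. It is nondecreasing and takes values in $[-\infty,0]$.

**Proposition 4.1.** *The function $j$ is midpoint concave, and $J(\kappa)\ge j(\kappa)$ for $\kappa>0$.*

*Proof.* Let $t_i\in\mathbb N$ and $a_i<\kappa_it_i$ for $i=1,2$. By (4.2),
$$
g(2t_1t_2,\ t_2a_1+t_1a_2)\ge g(t_1,a_1)^{t_2}\,g(t_2,a_2)^{t_1}.
$$
Taking logarithms, dividing by $2t_1t_2$ and taking suprema gives $j(\frac{\kappa_1+\kappa_2}2)\ge\frac12\{j(\kappa_1)+j(\kappa_2)\}$.

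Next fix $t\in\mathbb N$ and $a<\kappa t$, and write $T=kt+s$ with $k\in\mathbb N$ and $0\le s<t$. Again by (4.2),
$$
F(T,\kappa T;x,\mathbb R^n)\ge g(t,a)^k\,F(s,\kappa T-ka;B_1,\mathbb R^n).
$$
Since $\kappa T-ka\to\infty$, the last factor tends to one by Lemma 3.1(i). Hence $J(\kappa)\ge t^{-1}\log g(t,a)$. $\square$

## 5. A mixture of funds and the upper bound

For each $s\in\mathbb N$ and each $(t,a,R)\in\{1,\dots,s^2\}^3$ we define a strategy, called the *fund* $(s,t,a,R)$. It holds the riskless asset until time $s$. It then observes $y=X_s$ and selects the first $h^k$ in the list for which
$$
P_y\bigl(L_t(h^k)\le a,\ X_t\in B_R\bigr)\le F(t,a;y,B_R)+e^{-s^2}.
\tag{5.1}
$$
It applies $h^k$ to the shifted path during $(s,s+t]$, and holds the riskless asset afterwards. The index $k$ is a Borel function of $y$, so each fund belongs to $\mathcal H$.

Give each fund with starting time $s$ the fraction $1/(4s^8)$ of the initial capital. This uses $\sum_s1/(4s^2)<1/2$ in total. Put the rest in the growth optimal strategy, and never transfer money between these accounts.

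Let $h^\circ$ be the resulting strategy, namely the average of the strategies of all accounts weighted by their current wealth. On a bounded time interval only finitely many accounts hold risky assets, so $h^\circ\in\mathcal H$.

Total wealth is at least the wealth in any one account. With $d_T=\log(4(T+1)^8)$, we therefore have
$$
L_T(h^\circ)\ge\ell_T-d_T,\qquad
L_T(h^\circ)\ge L_T(h)-d_T\quad\text{for every fund $h$ with }s\le T.
\tag{5.2}
$$
A fund with $s=\lceil T\rceil$ holds the riskless asset throughout $[0,T]$, so also
$$
L_u(h^\circ)\ge-d_T,\qquad 0\le u\le T.
\tag{5.3}
$$

**Proposition 5.1.** *For $0<\kappa<\kappa'$,*
$$
\limsup_{T\to\infty}\frac1T\log P\bigl(L_T(h^\circ)\le\kappa T\bigr)\le j(\kappa').
$$

*Proof.* Fix $K>0$ and $\eta\in(0,1/3)$ with $\kappa<(1-2\eta)\kappa'$. Take $\delta\le\mu(B_1)$ and $C$ from Lemma 3.3, applied with $K+\kappa'$ in place of $K$. Take $R\in\mathbb N$ with $\mu(B_R^c)\le\delta$, and then $b,c$ from Lemma 4.1(ii). None of these depends on $T$. Set
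$$
N=\lceil\eta T\rceil,\qquad t=\lfloor T\rfloor-2N,\qquad a=\lceil\kappa T+d_T\rceil .
$$
For large $T$ we have $t\ge N$, $\max(t,a,R)\le N^2$ and $a+2b<\kappa'(t+2)\le\kappa'T$.

We first show that the unfavorable initial values form a small set. Put
$$
q=c^{-2}g(t+2,a+2b)+e^{-KT},\qquad A=\{y:\ F(t,a;y,B_R)\ge q\}.
$$
If $\mu(A)\ge\delta$, Lemma 4.1 would give
$$
g(t+2,a+2b)\ge F(1,b;B_1,A)\,F(t,a;A,B_R)\,F(1,b;B_R,B_1)\ge c^2q,
$$
contrary to the definition of $q$. Hence $D=A\cup B_R^c$ satisfies $\mu(D)\le2\delta$.

Now suppose that $L_T(h^\circ)\le\kappa T$. By (5.2), $\ell_T\le a$, and each fund $(s,t,a,R)$ with $N<s\le2N$ ends with log-wealth at most $a$. The $N$ pairs $\{s,s+t\}$ are disjoint subsets of $[1,T]$. So either $\nu_T(D)\ge N$, or there is such an $s$ for which both $X_s$ and $X_{s+t}$ lie outside $D$.

By (3.2) and Lemma 3.3, the first case has probability at most
$$
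e^aQ_x\bigl(\nu_T(D)\ge\eta T\bigr)\le Ce^{-KT}.
$$
In the second case $X_s\notin A$, $X_{s+t}\in B_R$, and the fund $(s,t,a,R)$ ends with log-wealth at most $a$. For each $s$, this has probability at most $q+e^{-N^2}$, by (5.1) and the Markov property at time $s$.

Finally, $g(t+2,a+2b)\le e^{(t+2)j(\kappa')}$ by (4.3). Altogether,
$$
P\bigl(L_T(h^\circ)\le\kappa T\bigr)\le Ce^{-KT}+N\bigl\{c^{-2}e^{(t+2)j(\kappa')}+e^{-KT}+e^{-N^2}\bigr\}.
$$
The upper limit in the proposition is thus at most $\max\{-K,(1-2\eta)j(\kappa')\}$. Let $K\to\infty$ and $\eta\to0$. $\square$

**Corollary 5.1.** *The function $j$ is concave and continuous on $(0,\infty)$, with values in $[-C_0,0]$. For $\kappa>0$,*
$$
\lim_{T\to\infty}\frac1T\inf_{h\in\mathcal H(T)}\log P(L_T(h)\le\kappa T)
=\lim_{T\to\infty}\frac1T\log P(L_T(h^\circ)\le\kappa T)=j(\kappa).
\tag{5.4}
$$

*Proof.* Proposition 5.1 and Lemma 3.1(ii) give $j(\kappa')\ge J(\kappa'/2)\ge-C_0$. A bounded midpoint concave function on an open interval is concave and continuous. Let $\kappa'\downarrow\kappa$ in Proposition 5.1 and compare with Proposition 4.1. $\square$

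## 6. Proofs of Theorems 2.1 and 2.2

For $\kappa>0$, Theorem 2.2 follows from (5.4) and the trivial inequality $J\le J_\infty$. For $\kappa<0$, (5.3) shows that $P(L_T(h^\circ)\le\kappa T)=0$ for large $T$, so all the rates equal $-\infty$. This proves Theorem 2.2.

For Theorem 2.1 we use Laplace's method, as in Varadhan's lemma [5, Section 4.3].

**Lemma 6.1.** *For $\gamma<0$, the lower limit defining $\hat\chi(\gamma)$ is a limit, and*
$$
\hat\chi(\gamma)=\sup_{k>0}\{\gamma k+j(k)\}.
\tag{6.1}
$$

*Proof.* Denote the supremum by $\Lambda$. For every $h$ and $k$,
$$
E\bigl[e^{\gamma L_T(h)}\bigr]\ge e^{\gamma kT}P(L_T(h)\le kT).
\tag{6.2}
$$
Together with (5.4), this gives $\hat\chi(\gamma)\ge\Lambda$.

Conversely, for $\varepsilon>0$ and $M\in\mathbb N$, (5.3) yields
$$
E\bigl[e^{\gamma L_T(h^\circ)}\bigr]\le e^{\gamma M\varepsilon T}
+e^{-\gamma d_T}\sum_{i=1}^Me^{\gamma(i-1)\varepsilon T}P\bigl(L_T(h^\circ)\le i\varepsilon T\bigr).
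$$
By (5.4),
$$
\limsup_{T\to\infty}\frac1T\log E\bigl[e^{\gamma L_T(h^\circ)}\bigr]\le\max\{\gamma M\varepsilon,\ \Lambda-\gamma\varepsilon\}.
$$
Letting $M\to\infty$ and then $\varepsilon\to0$ bounds this upper limit by $\Lambda$.

It remains to pass to $\mathcal A(T)$. Let $\tau_k=\inf\{u:\int_0^u|h^\circ_t|^2dt\ge k\}$. Novikov's criterion gives $h^\circ1_{[0,\tau_k]}\in\mathcal A(T)$. By (5.3) and bounded convergence,
$$
\inf_{h\in\mathcal A(T)}E\bigl[e^{\gamma L_T(h)}\bigr]
\le\lim_{k\to\infty}E\bigl[e^{\gamma L_{T\wedge\tau_k}(h^\circ)}\bigr]
=E\bigl[e^{\gamma L_T(h^\circ)}\bigr].\qquad\square
$$

*Proof of Theorem 2.1.* By (6.1), $\hat\chi$ is convex and $-C_0\le\hat\chi\le0$. Let $\kappa>0$. Then (5.4) and (6.1) give
$$
J(\kappa)=j(\kappa)\le\inf_{\gamma<0}\{\hat\chi(\gamma)-\gamma\kappa\}.
$$
Since $j$ is concave and nondecreasing, there is $p\ge0$ with $j(k)\le j(\kappa)+p(k-\kappa)$ for all $k>0$. For $\gamma<-p$, (6.1) then gives
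$$
\hat\chi(\gamma)-\gamma\kappa\le j(\kappa)-(p+\gamma)\kappa .
$$
Letting $\gamma\uparrow-p$, we obtain $J(\kappa)=\inf_{\gamma<0}\{\hat\chi(\gamma)-\gamma\kappa\}$.

For $\kappa<0$ this infimum is $-\infty$, because $\hat\chi$ is bounded, and we have seen that $J(\kappa)=-\infty$. The two expressions on the right of (2.6) agree because $\sup_{\gamma<0}\{\gamma k-\hat\chi(\gamma)\}$ is nonincreasing in $k$. This proves (i).

Now let $0<\kappa<\hat\chi'(0-)$. The convex function $\hat\chi(\gamma)-\gamma\kappa$ tends to $\infty$ as $\gamma\to-\infty$ and is increasing near $0$. It therefore attains its minimum, and it does so at every $\gamma$ with $\hat\chi'(\gamma)=\kappa$. For any such minimizing $\gamma$, (6.2) and (2.7) give
$$
\limsup_{T\to\infty}\frac1T\log P\bigl(L_T(h^{(T)})\le\kappa T\bigr)\le\hat\chi(\gamma)-\gamma\kappa=J(\kappa).
$$
The lower limit is at least $J(\kappa)$ by definition. This proves (ii). $\square$

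**Remark 6.1.** A general initial capital adds the constant $\log(V_0/S_0^0)$ to $L_T$. This leaves $\hat\chi$ unchanged and shifts $\kappa$ by $O(1/T)$. Since $j$ is continuous, (5.4) is unaffected, and so are both theorems.

## Appendix

We prove Proposition 2.1. The change of measure below is standard; see [7] and [11, Section 8]. Set
$$
z=\lambda^*Dw,\qquad u=\frac{\theta+\Pi z}{1-\gamma},\qquad\xi=\gamma u+z,
$$
so that $\sigma^*(X_t)\bar h_t=u(X_t)$. By Itô's formula and (2.8),
$$
M_t=\exp\{\gamma L_t(\bar h)+w(X_t)-w(x)-\chi t\}
$$
is the stochastic exponential of $\int\xi(X)^*dW$. In particular $E[M_t]\le1$. With (4.2), this gives for $k,t\in\mathbb N$
$$
g(t,a)^k\le P\bigl(L_{kt}(\bar h)\le ka,\ X_{kt}\in B_1\bigr)
\le\exp\Bigl\{k(\chi t-\gamma a)+w(x)-\min_{B_1}w\Bigr\}.
$$
Letting $k\to\infty$, we get $\log g(t,a)\le\chi t-\gamma a$. Hence $j(\kappa)\le\chi-\gamma\kappa$, and $\hat\chi(\gamma)\le\chi$ by (6.1).

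For the converse, let $\bar{\mathcal L}=\frac12\operatorname{tr}[\lambda\lambda^*D^2]+(\beta+\lambda\xi)^*D$. Equation (2.8) gives
$$
\bar{\mathcal L}w=\chi+\tfrac12|\xi|^2-\tfrac\gamma2|u|^2\ge\chi,\qquad
\bar{\mathcal L}e^{-w}=e^{-w}\Bigl\{\frac{\gamma(|\theta|^2-|\Pi z|^2)}{2(1-\gamma)}-\chi\Bigr\}.
\tag{A.1}
$$
Since $-w\to\infty$ at infinity, the first relation and Hasminskii's test show that the $\bar{\mathcal L}$-diffusion does not explode. Thus $d\bar P=M_T\,dP$ is a probability measure, under which $\bar W=W-\int\xi(X)\,dt$ is a Brownian motion.

Because $\Pi(\theta+\xi)=u$, the process $e^{L(h)-L(\bar h)}$ is the stochastic exponential of $\int(\sigma^*h-u)^*d\bar W$. Its $\bar P$-mean is therefore at most one. By Jensen's inequality, for every $h\in\mathcal H(T)$,
$$
E\bigl[e^{\gamma L_T(h)}\bigr]
=e^{\chi T+w(x)}\,\bar E\bigl[e^{-w(X_T)}e^{\gamma(L_T(h)-L_T(\bar h))}\bigr]
\ge e^{\chi T+w(x)-\sup w}.
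\tag{A.2}
$$
This proves $\hat\chi(\gamma)\ge\chi$.

Finally, under (2.9) the function $\bar{\mathcal L}e^{-w}$ in (A.1) is negative outside a compact set, so it is bounded above by some $C>0$. Itô's formula and Fatou's lemma give $\bar E[e^{-w(X_T)}]\le e^{-w(x)}+CT$. Taking $h=\bar h$ in (A.2), we obtain (2.7). $\square$
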